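# A short proof that rigid quiver Grassmannians are rational

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that every non-empty quiver Grassmannian of a rigid representation is rational. The proof is one induction on the dimension of an algebra, and each step puts one matrix into normal form. It works in every characteristic.

## 1. Introduction

Let $k$ be an algebraically closed field and $Q$ a finite quiver, possibly with loops and oriented cycles. Algebras, modules, bimodules and representations are finite-dimensional over $k$. The quiver Grassmannian $\operatorname{Gr}_e(M)$ parametrizes the subrepresentations of $M$ of dimension vector $e$. The representation $M$ is *rigid* if $\operatorname{Ext}^1(M,M)=0$.

**Theorem 1.** *If $M$ is rigid and $\operatorname{Gr}_e(M)$ is non-empty, then $\operatorname{Gr}_e(M)$ is a rational variety. More generally, for any $M$, the open subscheme*
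$$X=\{U\in \operatorname{Gr}_e(M):\operatorname{Ext}^1(U,M)=0\}$$
*is either empty or a smooth, irreducible, rational variety.*

The second assertion implies the first, because $\operatorname{Ext}^1(M,M)\to\operatorname{Ext}^1(U,M)$ is surjective for every $U\subset M$.

### Previous results

For rigid $M$, a non-empty $\operatorname{Gr}_e(M)$ is smooth [CR] and irreducible (see [CEFR]). Cell decompositions, which imply rationality, are known for Dynkin and affine quivers [CEFR] and for generalized Kronecker quivers [RW].

Rationality for all quivers is the main theorem of Franzen [F], whose argument is the only one I know in the literature. It first reduces to quivers that are trees. This uses two torus localizations, the Białynicki-Birula decomposition, Ringel's theorem that exceptional modules are tree modules, and iterated abelian covers. It then deletes leaves one at a time.

That last step, [F, §5], has a gap as written. It asserts that forgetting a leaf which is a sink gives a Grassmann bundle over a dense open subset of the smaller quiver Grassmannian. But the forgetful map need not be dominant. For example, let $M=(k\leftarrow k^3\to k)$ be given by two independent linear forms, and let $e=(0,1,0)$. This representation is injective, hence rigid. Here $\operatorname{Gr}_e(M)$ is a point, while deleting either leaf gives $\mathbb P^1$.

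### What is new

We give a complete proof that uses none of the tools above. Beyond linear algebra and basic facts about varieties and quivers, it needs only the Wedderburn decomposition of an algebra and the existence of Hilbert polynomials. Smoothness and irreducibility are obtained along the way.

The same argument gives the second assertion of Theorem 1 and rationality of rigid quiver flag varieties. It also reproves Schofield's rationality theorem for quiver moduli of indivisible dimension vector [Sc], which we do not use.

Several ingredients have known sources. The description of $\operatorname{Gr}_e(M)$ by frames is as in [CR]. The base of the induction is Miyata's lemma [M], whose proof we include. Normalizing one matrix and passing to its centralizer is the classical reduction of matrix problems of Roiter, Drozd and Belitskii; see [Se]. Lemma 3 is an elementary substitute for the division algebra arguments about ranks of bundles found in [Sc, §3].

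## 2. Towers

Let $B=B_0\supset B_1\supset\dots\supset B_n=0$ be a flag of vector spaces. Call $Y\subset B$ a *tower* if there are subsets $Y_r\subset B/B_r$, with $Y_0=\{0\}$ and $Y_n=Y$, such that for each $r\ge1$:

> $Y_r$ is a non-empty open subset of an affine subbundle $F_r\to Y_{r-1}$ of the projection $B/B_r\to B/B_{r-1}$.

An affine subbundle is a family of non-empty affine subspaces of the fibres, locally defined by affine-linear equations of constant rank. Its fibres may be points.

Each $Y_r$ is smooth and irreducible, and the maps $Y_r\to Y_{r-1}$ are open. So we may, and will, take $Y_r$ to be the image of $Y$. Then $F_r$ is the fibrewise closure of $Y_r$. In particular, a linear group preserving $Y$ and the flag preserves every $Y_r$ and $F_r$.

We use two operations on towers.

* **Shrinking.** A non-empty open subset of a tower is a tower.
* **Refining.** Let $B_{r-1}\supset B'\supset B_r$. Shrink to the locus where the images in $B/B'$ of the fibres of $F_r$ have maximal dimension. These images form an affine subbundle $F'$ over $Y_{r-1}$, and $F_r$ is an affine subbundle over $F'$. So we obtain a tower for the refined flag. It is stable under any linear group preserving $Y$ and the refined flag.

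**Theorem 2.** *Let $A$ be an algebra such that the dimensions of its modules have greatest common divisor $1$. Let $G=A^\times$ act on an $A$-bimodule $B$ by $g\cdot y=gyg^{-1}$. Let $Y\subset B$ be a $G$-stable tower for a flag of sub-bimodules, and suppose that every point of $Y$ has stabilizer $k^\times$. Then $k(Y)^G$ is purely transcendental over $k$.*

**Proof of Theorem 1 from Theorem 2.** Assume $X\neq\emptyset$, and put
$$\operatorname{Rep}_e=\bigoplus_{\alpha:i\to j}\operatorname{Hom}(k^{e_i},k^{e_j}),\qquad C=\bigoplus_i\operatorname{Hom}(k^{e_i},M_i),\qquad B=\operatorname{Rep}_e\oplus C.$$
A point $x\in \operatorname{Rep}_e$ defines a representation $U_x$. The linear map
$$\delta_x:C\to\bigoplus_{\alpha:i\to j}\operatorname{Hom}(k^{e_i},M_j),\qquad \phi\mapsto (M_\alpha\phi_i-\phi_jx_\alpha)_\alpha$$
has kernel $\operatorname{Hom}(U_x,M)$ and cokernel $\operatorname{Ext}^1(U_x,M)$. Let
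$$Y=\{(x,\phi)\in B:\ \delta_x\text{ is surjective},\ \ \delta_x\phi=0,\ \ \text{all }\phi_i\text{ are injective}\}.$$
This scheme is open in a vector bundle over an open subset of $\operatorname{Rep}_e$. So it is a tower for the flag $B\supset C\supset0$.

For injective $\phi$, the equations of $\operatorname{Gr}_e(M)$ say exactly that each $M_\alpha\phi_i$ factors as $\phi_jx_\alpha$, and $x_\alpha$ is then unique. Hence $(x,\phi)\mapsto\operatorname{im}\phi$ identifies $Y$ with the bundle of frames of the tautological bundles on $X$. This is a Zariski locally trivial principal bundle for $\operatorname{GL}_e=\prod_i\operatorname{GL}_{e_i}$. Thus $X$ is smooth and irreducible, and $k(X)=k(Y)^{\operatorname{GL}_e}$.

The algebra $A=k\times\prod_i\operatorname{End}(k^{e_i})$ has a one-dimensional module. Let it act on $k^{e_i}$ through $\operatorname{End}(k^{e_i})$, and on each $M_i$ through the first factor $k$. Then $B$ is an $A$-bimodule by composition, $C$ is a sub-bimodule, and
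$$(\lambda,g)\cdot(x,\phi)=(gxg^{-1},\lambda\phi g^{-1}).$$
This action preserves $Y$, and injectivity of $\phi$ shows that all stabilizers are $k^\times$. Since $A^\times$ is generated by $\operatorname{GL}_e$ and the scalars, $k(X)=k(Y)^{A^\times}$. Theorem 2 applies. ∎

## 3. Proof of Theorem 2

Write $[a,y]=ay-ya$. Let $J$ be the radical of $A$, and choose a Wedderburn decomposition
$$A=A_0\oplus J,\qquad A_0=\operatorname{End}(V_1)\times\dots\times\operatorname{End}(V_m).$$
Let $\varepsilon_j$ be the identity of $\operatorname{End}(V_j)$, and let $T=(k^\times)^m$ be the centre of $A_0^\times$.

Refine the flag to a composition series of the bimodule $B$. Each factor $W_r=B_{r-1}/B_r$ is annihilated by $J$ on both sides, and is isomorphic to some $\operatorname{Hom}(V_i,V_j)$. The torus $T$ acts on it by the scalar $t_j/t_i$. Choose a $T$-equivariant splitting $B/B_r=B/B_{r-1}\oplus W_r$. An affine subspace stable under all non-zero scalars contains $0$, so we have:

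> **(∗)** Let $z\in Y_{r-1}$ be fixed by $T$. If $i=j$, then $T$ fixes the fibre of $F_r$ over $z$ pointwise. If $i\ne j$, this fibre contains exactly one $T$-fixed point, namely $(z,0)$.

**Lemma 3.** *Suppose that $Y_r$ has a $T$-fixed point. Then, for any $i\neq j$, every $G$-stable vector subbundle of $Y_r\times\operatorname{Hom}(V_i,V_j)$ is zero or the whole bundle.*

*Proof.* For $\ell\le r$, let $Z_\ell=Y_\ell^T$ be the fixed locus. By (∗), for $\ell\geq 1$ it is a non-empty open subset of an affine subbundle over $Z_{\ell-1}$. So $Z_\ell$ is irreducible. Put $K_\ell=k(Z_\ell)$.

The group $H=\operatorname{GL}(V_i)\times\operatorname{GL}(V_j)$ commutes with $T$. It therefore acts on $Z_\ell$, and its centre acts trivially. Put $p=\dim V_i$ and $q=\dim V_j$. Call an algebraic representation of $H$ *admissible* if each central element $(\lambda,\mu)$ acts by $\mu/\lambda$. We prove the following by induction on $\ell$.

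> *If $R$ is admissible, then every $H$-stable $K_\ell$-subspace $S\subset K_\ell\otimes R$ has codimension divisible by $pq$.*

The lemma follows by taking $\ell=r$ and $R=\operatorname{Hom}(V_i,V_j)$, which has dimension $pq$.

For $\ell=0$ we have $K_0=k$, and $R/S$ is admissible. Its weights for the diagonal torus are pairs in $\mathbb Z^p\times\mathbb Z^q$ with coordinate sums $-1$ and $1$. The group $\mathbb Z/p\times\mathbb Z/q$ of cyclic shifts permutes these weights and preserves their multiplicities. It acts freely, because a vector fixed by a shift has coordinate sum divisible by the order of that shift. Thus $pq$ divides $\dim R/S$.

For $\ell>0$, put $K=K_{\ell-1}$. Then $K_\ell=K(t_1,\dots,t_c)$, where the $t$'s are affine coordinates on the generic fibre. Let $P_d\subset K_\ell$ consist of the restrictions to $Z_\ell$ of the polynomials of degree at most $d$ on $B/B_\ell$. Its $K$-span is $K[t_1,\dots,t_c]_{\le d}$, and $P_d\otimes R$ is admissible. Let $h(d)$ be the $K$-dimension of the image of
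$$K\otimes(P_d\otimes R)\longrightarrow (K_\ell\otimes R)/S .$$
The kernel is $H$-stable, so $pq$ divides $h(d)$ by induction.

On the other hand, $h$ is the Hilbert function of the filtered $K[t_1,\dots,t_c]$-module generated by the image of $R$. This module has rank $\operatorname{codim}S$. So for large $d$, the function $h(d)$ is a polynomial of the form
$$(\operatorname{codim}S)\,\frac{d^c}{c!}+\text{lower terms}.$$
Its $c$-th finite difference is $\operatorname{codim}S$, which is therefore divisible by $pq$. ∎

We now prove Theorem 2 by induction on $\dim A$.

### The case $m=1$

The dimension of every $A$-module is divisible by $\dim V_1$, so $A_0=k$. Each $W_r$ is then a line on which $G$ acts trivially. Put $K=k(Y_{r-1})$. Either $k(Y_r)=K$, or $k(Y_r)=K(t)$ with $t$ a linear form on $B/B_r$ that is non-zero on $W_r$. In the second case $gt-t\in K$ for all $g\in G$. It suffices to show that $K(t)^G$ is purely transcendental over $K^G$.

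The group $G$ preserves degrees and monic polynomials in $K[t]$. So an invariant fraction in lowest terms with monic denominator has invariant numerator and denominator. If all invariant polynomials are constant, then $K(t)^G=K^G$.

Otherwise, let $f$ be an invariant polynomial of least positive degree. Dividing an invariant polynomial by $f$ gives an invariant quotient and remainder, by uniqueness. The remainder lies in $K^G$, by minimality. Hence $K[t]^G=K^G[f]$ and $K(t)^G=K^G(f)$.

### The case $m\ge2$

We construct an equivariant map from $Y$ to a space of matrices, and pass to one of its fibres.

The subspaces $J$ and $k\varepsilon_j+J$ of $A$ are stable under conjugation. So, after shrinking $Y$ to a $G$-stable open subset, we may assume that
$$\dim[J,y]\ \text{ and }\ \dim[k\varepsilon_j+J,\,y]\ \text{ are constant for } y\in Y_r, \tag{1}$$
for every $r$ and $j$.

Since $T\neq k^\times$, the tower $Y$ has no $T$-fixed point, whereas $Y_0$ has one. Let $s$ be least such that $Y_s^T=\emptyset$, and pick $z\in Y_{s-1}^T$. Write $F=F_s$ and $W=W_s=\operatorname{Hom}(V_i,V_j)$. The fibre $F_z$ meets $Y_s$, so (∗) forces $i\neq j$.

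**Step 1. Two subbundles of $Y_{s-1}\times W$.** For $y\in Y_{s-1}$, let $E_y\subset W$ be the space of translations of the affine space $F_y$. For any $x\in F_y$, put
$$S_y=[J,x]\cap W=\ker\big([J,x]\to[J,y]\big).$$
This is independent of $x$, because $[J,W]=0$. Both $E$ and $S$ are $G$-stable subbundles of $Y_{s-1}\times W$; for $S$ this uses (1).

If $u\in J$ and $[u,x]\in W$, then
$$(1+u)\,x\,(1+u)^{-1}=x+[u,x](1+u)^{-1}=x+[u,x].$$
So $x+S_y$ lies in the $G$-orbit of $x$. In particular $S\subset E$.

If $S_z=E_z$, then $F_z$ would lie in one orbit, and hence in $Y_s$. This is impossible, since $F_z$ contains a $T$-fixed point by (∗). Therefore $S\subsetneq E$, and Lemma 3 gives
$$S=0,\qquad E=Y_{s-1}\times W .$$

**Step 2. An equivariant map $F\to W$.** Since $z$ is fixed by $T$, we have $[\varepsilon_j,z]=0$. So the inclusion $[J,y]\subset[k\varepsilon_j+J,y]$ is an equality at $y=z$. By (1), it is an equality for every $y\in Y_{s-1}$. Thus there is an element
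$$a(y)\in\varepsilon_j+J\quad\text{with}\quad[a(y),y]=0 .$$
These linear equations have constant rank, so $a(y)$ can be chosen locally as a regular function of $y$. For $x\in F_y$, define
$$\psi(x)=[a(y),x]\in W .$$

A different choice of $a(y)$ changes $\psi(x)$ by an element of $S_y=0$. So $\psi:F\to W$ is a well-defined morphism. It is $G$-equivariant, because $ga(y)g^{-1}$ is a valid choice of $a(g\cdot y)$.

For $w\in W$ we have $\varepsilon_jw=w$ and $w\varepsilon_j=0$. Hence
$$\psi(x+w)=\psi(x)+w .$$
As $E_y=W$, the projection and $\psi$ give an equivariant isomorphism $F\cong Y_{s-1}\times W$.

**Step 3. Normalizing the matrix.** Let $\Psi:Y\to Y_s\xrightarrow{\psi}W$ be the composite, which is dominant and equivariant. The matrix $w_0=\binom{I}{0}$ or $(I\ \ 0)$ of maximal rank has a dense $G$-orbit in $W$, so it lies in the image of $\Psi$. Put
$$Y'=\Psi^{-1}(w_0),\qquad A'=\{a\in A:\ aw_0=w_0a\},\qquad G'=(A')^\times .$$
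The group $G'$ is the stabilizer of $w_0$ in $G$. The subalgebra $A'$ is proper, since $\varepsilon_j\notin A'$.

The set $Y'$ is a $G'$-stable tower. Indeed, keep the levels below $s$, replace $F_s$ by its section $\psi^{-1}(w_0)$, and restrict the bundles above level $s$. Stabilizers are still $k^\times$. The condition on dimensions of modules holds for $A'$, because every $A$-module is an $A'$-module. By induction, $k(Y')^{G'}$ is purely transcendental over $k$.

It remains to check that restriction is an isomorphism $k(Y)^G\to k(Y')^{G'}$. It is well defined and injective because $G\cdot Y'$ is dense in $Y$.

For surjectivity, choose a morphism $\gamma$ from a neighbourhood of $w_0$ in $W$ to $G$, with $\gamma(w)\cdot w_0=w$ and $\gamma(w_0)=1$. In the two cases we can take
$$\gamma\binom{w_1}{w_2}=\begin{pmatrix}w_1&0\\ w_2&I\end{pmatrix}\in \operatorname{GL}(V_j),\qquad \gamma(w_1\ \ w_2)=\begin{pmatrix}w_1&w_2\\ 0&I\end{pmatrix}^{-1}\in \operatorname{GL}(V_i).$$
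Any $f\in k(Y')^{G'}$ extends to the rational function $y\mapsto f\big(\gamma(\Psi(y))^{-1}\cdot y\big)$ on $Y$. This function is $G$-invariant, because two points of $Y'$ in the same $G$-orbit are in the same $G'$-orbit. This proves Theorem 2, and with it Theorem 1. ∎

## 4. Two further consequences

**Corollary 4.** *If $M$ is rigid, the variety of chains $U^1\subset\dots\subset U^l\subset M$ of subrepresentations with prescribed dimension vectors is empty or rational.*

*Proof.* Let $e$ be the dimension vector of $U^l$. Give each $k^{e_i}$ the standard flag of the prescribed type. In the proof of Theorem 1, replace $\operatorname{Rep}_e$ and $\operatorname{End}(k^{e_i})$ by their subspaces of flag-preserving maps. Then $Y$ is the bundle of frames of $U^l$ adapted to the chain, and the rest of the proof is unchanged. ∎

**Corollary 5** (Schofield [Sc]). *Suppose that the entries of $e$ have greatest common divisor $1$, and that some representation of dimension vector $e$ has endomorphism ring $k$. Then $k(\operatorname{Rep}_e)^{\operatorname{GL}_e}$ is purely transcendental over $k$.*

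*Proof.* Apply Theorem 2 with $A=\prod_i\operatorname{End}(k^{e_i})$ and $B=\operatorname{Rep}_e$. Take $Y$ to be the open set of representations with endomorphism ring $k$, which is a tower for the flag $B\supset 0$. ∎
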